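\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Law}{\operatorname{Law}}
\newcommand{\Cauchy}{\operatorname{Cauchy}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\CC}{\mathcal C}
\newcommand{\dBL}{d_{\mathrm{BL}}}
\newcommand{\dK}{d_{\mathrm K}}
\newcommand{\dTV}{d_{\mathrm{TV}}}

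\title[The distance to the Cauchy law]{The distance from the zeta logarithmic derivative\\ to the Cauchy law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11M26, 11M06, 60E07, 30C85}
\keywords{Cauchy distribution, Riemann zeta function, harmonic measure, total variation, Levinson's method}

\begin{document}
\begin{abstract}
We show that the normalized logarithmic derivative of $\zeta$ on the critical line has a standard Cauchy limit if and only if the distances to this line of the zeros of height at most $T$ have sum $o(T)$. Sufficiency is due to Najnudel and Nikeghbali. We determine the distance to the Cauchy law in terms of this sum, up to a logarithmic factor. For the real part, the upper bound is linear in the sum and holds in total variation. With no hypothesis on the zeros, we prove that this total variation distance is less than $1/5$ for large $T$. To do so, we show that the sum of $\beta-1/2$ over the zeros to the right of the line is less than $T/20$, which improves Conrey's bound $0.0806\,T$. We also find the exact rate in the Cauchy limit for the projected ordinates.
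\end{abstract}
\maketitle
\pagestyle{plain}

\section{Introduction}
This paper measures how far the logarithmic derivative of the Riemann zeta function, taken on the critical line, is from being Cauchy distributed. We state the results first, and then describe the three arguments behind them.

Let $T$ be large, let $L=\log T$, and choose $t_T$ uniformly in $I_T=[T/L,T]$. The nontrivial zeros of $\zeta$ are written $\rho=\frac12+\eta+\ii\gamma$, and are always repeated according to multiplicity. The statistics of interest are
\[
 A_T=\frac{2\ii}{L}\frac{\zeta'}{\zeta}\Bigl(\frac12+\ii t_T\Bigr)+\ii,
 \qquad X_T=\Re A_T,\qquad
 P_T=\frac2L\sum_{0<|\gamma-t_T|\le2\pi L}\frac1{t_T-\gamma}.
\]
The imaginary part of $A_T$ comes from the gamma factor alone and tends to zero. The displacement of the zeros is measured by
\[
 H(T)=\sum_{0<\gamma\le2T,\ \eta>0}\eta,\qquad
 h_T=\frac1{|I_T|}\sum_{\gamma\in I_T,\ \eta>0}\eta .
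\]
Let $\CC=\Cauchy(0,1)$ be the standard Cauchy law. We use the total variation distance $\dTV(\mu,\nu)=\sup_E|\mu(E)-\nu(E)|$, the Kolmogorov distance $\dK$, and the distance $\dBL$ defined by $1$-Lipschitz test functions bounded by one.

Najnudel and Nikeghbali \cite[Theorem~1.1]{NN} proved that $P_T\Rightarrow\CC$, and that $A_T\Rightarrow\CC$ under the hypothesis $H(T)=o(T)$, which they call horizontal collapse. We strengthen both statements.

\begin{theorem}[Main results]\label{thm:main}
Put $\kappa=1+\log2\pi$. The following assertions hold unconditionally as $T\to\infty$.
\begin{enumerate}[label=(\roman*)]
\item $A_T\Rightarrow\CC$ if and only if $H(T)=o(T)$. More precisely, with $e_T=h_T+1/L$,
\begin{equation}\label{eq:two-sided}
 \frac{e_T}{\log^6(2+1/e_T)}\ll\dBL\bigl(\Law(A_T),\CC\bigr)\ll e_T.
\end{equation}
\item In total variation,
\begin{equation}\label{eq:main-tv}
 \Bigl|\dTV\bigl(\Law(X_T),\CC\bigr)-\frac{\kappa}{\pi L}\Bigr|
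 \le4h_T+O\Bigl(\frac{\log L}{L^2}\Bigr).
\end{equation}
\item One has $\limsup h_T<1/20$. Hence $\dTV(\Law(X_T),\CC)<1/5$ for all large $T$.
\item For the projected ordinates,
\begin{equation}\label{eq:main-projected}
 \dK\bigl(\Law(P_T),\CC\bigr)=\frac{\kappa}{2\pi L}+O(L^{-5/4}).
\end{equation}
\end{enumerate}
\end{theorem}

The four parts are established, in this order, in Corollary~\ref{cor:equivalence} and Theorems~\ref{thm:tv}, \ref{thm:unconditional} and~\ref{thm:projected}.

\subsection{Total variation and rates}
The Cauchy limit for $A_T$ was first stated by Sodin \cite[Section~3.4.5]{Sodin}, under the Riemann hypothesis, as a consequence of the theory of Aizenman and Warzel \cite{AW}. The quantitative result of \cite{NN} is the comparison
\[
 \dBL\bigl(\Law(A_T),\Law(P_T)\bigr)\ll\sqrt{H(T)/T}+1/L .
\]
The limit of $P_T$ is obtained there by compactness, so no rate of convergence to $\CC$ follows. We remove the square root, pass to total variation, and compare directly with the Cauchy law. Even under the Riemann hypothesis, \eqref{eq:main-tv} adds total variation convergence and its exact rate.

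The proof combines two classical facts. Analytic maps preserve Brownian paths, and therefore transport Cauchy laws; see \cite{Davis,Letac}. By Jensen's theorem \cite{Jensen}, a pair of conjugate zeros disturbs the sign of the imaginary part of a logarithmic derivative only inside one disc. The error is at most the probability of hitting these discs. The constant $4$ is optimal for general zero configurations (Example~\ref{ex:sharp}).

\subsection{Necessity of horizontal collapse}
Whether the off-critical zeros must be negligible for the Cauchy limit to hold is left undecided in \cite[Section~8]{NN}. To decide it, we reflect all the zeros to one side of the line instead of projecting them. This device goes back to de Bruijn and Springer \cite{dBS} in the geometry of polynomials. Reflection keeps the real part $X_T$ and creates an imaginary part $-V\le0$. It yields an unconditional limit law: $X_T$ plus an independent Cauchy noise of scale $V$ is asymptotically standard Cauchy. If $X_T$ is already close to Cauchy, then $V$ must be small, and so must $h_T$.

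\subsection{An unconditional estimate}
By Theorem~\ref{thm:main}(i), removing the hypothesis from the theorem of \cite{NN} is the same problem as proving $H(T)=o(T)$. We do not prove this estimate. Fan \cite[Remark~1.4]{Fan} has shown that it is also equivalent to a field limit for $\log|\zeta|$.

Selberg \cite{Selberg} proved $h_T\ll1$, and Balasubramanian, Conrey and Heath-Brown \cite{BCH} gave an explicit constant. The best previous value known to us is Conrey's $\limsup h_T\le0.0806$ \cite{Conrey}. The recent theorem that more than two thirds of the zeros lie on the line \cite{AF,Lamzouri} counts the other zeros without bounding their displacements, and we do not use it. We obtain $1/20$ by inserting a lower bound for $\E\log|X_T+\ii|$, which comes from the reflection, into Levinson's method \cite{Levinson} with Conrey's mean value theorem.

Section~\ref{sec:harmonic} contains the deterministic tools, and Section~\ref{sec:transforms} introduces three transforms of the zeta zeros. Section~\ref{sec:rates} proves the upper bounds and the rates. Section~\ref{sec:converse} proves the converse, with the help of a moment bound given in Appendix~\ref{app:moments}. Section~\ref{sec:unconditional} proves the unconditional estimate.

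\section{Harmonic measure and Jensen discs}\label{sec:harmonic}

Let $\C_\pm$ be the open upper and lower half-planes. For nonreal $z$, let $\omega_z$ be the Cauchy law with location $\Re z$ and scale $|\Im z|$, that is, harmonic measure on $\R$ seen from $z$. Call a real function $\Phi$ on $\C_-\cup\R$ \emph{admissible} if it is bounded, continuous, and harmonic in $\C_-$. Then $\Phi(w)=\int\Phi\dd\omega_w$ for $w\in\C_-$. We start with the classical lemmas of L\"owner and Kolmogorov.

\begin{lemma}[Maps between half-planes]\label{lem:loewner}
Let $F$ be meromorphic on $\C$ and map $\C_+$ into $\C_-$. For $z\in\C_+$, $y>0$ and admissible $\Phi$,
\[
 \int\Phi(F(x))\dd\omega_z(x)=\Phi(F(z)),\qquad
 \omega_z\{x:|F(x)|>y\}\le\frac{2|F(z)|}y.
\]
\end{lemma}

\begin{proof}
The function $\Phi\circ F$ is bounded and harmonic on $\C_+$, so it is the Poisson integral of its boundary values. For the inequality, take
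\[
 \Phi(w)=\Re\frac w{w-\ii y}=\frac{|w|^2+y|\Im w|}{|w|^2+2y|\Im w|+y^2}.
\]
This function lies between $0$ and $|w|/y$, and is at least $1/2$ when $|w|\ge y$.
\end{proof}

\begin{proposition}[An exceptional set]\label{prop:exceptional}
Let $F$ be meromorphic on $\C$ and real on $\R$. Let $K\subset\C_+$ be relatively closed, and suppose that $F$ maps $\C_+\setminus K$ into $\C_-$. For $z\in\C_+\setminus K$,
\[
 \dTV\bigl(F_*\omega_z,\omega_{F(z)}\bigr)\le p_K(z),
\]
where $p_K(z)$ is the probability that planar Brownian motion started at $z$ hits $K$ before $\R$.
\end{proposition}

\begin{proof}
Let $(B_s)$ be this Brownian motion, and let $\sigma\le\tau$ be its exit times from $\C_+\setminus K$ and from $\C_+$. The law of $B_\tau$ is $\omega_z$. Take a continuous $\varphi\colon\R\to[0,1]$, with admissible extension $\Phi$. The process $\Phi(F(B_s))$, $s<\sigma$, is a bounded local martingale. As $s\uparrow\sigma$, it has a limit in $[0,1]$ with expectation $\Phi(F(z))=\int\varphi\dd\omega_{F(z)}$. On $\{\sigma=\tau\}$ this limit equals $\varphi(F(B_\tau))$, since $B_\tau$ is almost surely not a pole. Hence
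\[
 \Bigl|\E\varphi(F(B_\tau))-\int\varphi\dd\omega_{F(z)}\Bigr|\le\P(\sigma<\tau)=p_K(z).
\]
The supremum of the left side over $\varphi$ is the total variation distance.
\end{proof}

\begin{lemma}[Jensen half-discs]\label{lem:jensen}
Let $\gamma\in\R$, $\eta>0$ and $J=\{z\in\C_+:|z-\gamma|\le\eta\}$. For $z\in\C_+\setminus J$,
\[
 \Im\Bigl(\frac1{z-\gamma-\ii\eta}+\frac1{z-\gamma+\ii\eta}\Bigr)<0,
 \qquad p_J(z)\le2\,\omega_z([\gamma-\eta,\gamma+\eta]).
\]
\end{lemma}

\begin{proof}
The imaginary part equals $-2\Im z\,(|z-\gamma|^2-\eta^2)/|(z-\gamma)^2+\eta^2|^2$. The interval $[\gamma-\eta,\gamma+\eta]$ subtends an angle at least $\pi/2$ at each point of $J$. The positive bounded harmonic function $z\mapsto\omega_z([\gamma-\eta,\gamma+\eta])$ is therefore at least $1/2$ on $J$, and optional stopping gives the second assertion.
\end{proof}

\begin{example}[The constant four]\label{ex:sharp}
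Consider the zeros $n\pm\ii a$, $n\in\Z$, as in \cite[Section~8]{NN}. Their displacement per unit length, the analogue of $h_T$, is $a$. Put $F(z)=\frac12\{\cot\pi(z+\ii a)+\cot\pi(z-\ii a)\}$, and let $U$ be uniform on $[0,1]$. Letting $z\to\ii\infty$ in the last two results gives $\dTV(\Law F(U),\CC)\le4a$. On the other hand, $|F|\le1/\sinh(2\pi a)$ on $\R$. The distance is thus at least $\frac2\pi\arctan\sinh(2\pi a)=4a+O(a^3)$.
\end{example}

\section{Three transforms of the zeta zeros}\label{sec:transforms}

We list the classical inputs. The number of zeros with $0<\gamma\le x$ is $N(x)=\vartheta(x)/\pi+1+S(x)$, where $\vartheta'(x)\ll\log x$ and $\vartheta''(x)\ll1/x$ for $x\ge2$. Each interval $[x,x+1]$ contains $O(\log(2+|x|))$ ordinates \cite[Chapter~IX]{Titchmarsh}. Selberg \cite{Selberg} proved that
\begin{equation}\label{eq:selberg}
 \#\{\rho:0<\gamma\le T,\ \eta\ge u\}\ll T^{1-u/4}L\quad(u\ge0),
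 \qquad\int_0^{2T}S(x)^2\dd x\ll T\log L.
\end{equation}
The first bound gives $H(T)\ll T$, and then
\begin{equation}\label{eq:h-H}
 h_T=H(T/2)/T+O(1/L).
\end{equation}
Thus $h_T\ll1$, and $h_T\to0$ exactly when $H(T)=o(T)$.

The zeros of the even entire function $\Xi(z)=\xi(\frac12+\ii z)$ form the multiset $\{\gamma+\ii\eta\}$, which is invariant under conjugation and negation. Define
\[
 f(z)=\sum_\rho\frac1{z-\gamma-\ii\eta},\qquad
 f^\flat(z)=\sum_\rho\frac1{z-\gamma},\qquad
 f^-(z)=\sum_\rho\frac1{z-\gamma+\ii|\eta|},
\]
as limits of the sums over $|\gamma|\le R$. Pairing $\gamma$ with $-\gamma$ shows that they converge locally uniformly to meromorphic functions. Hadamard's theorem gives $f=\Xi'/\Xi$. The projected transform $f^\flat$ and the reflected transform $f^-$ map $\C_+$ into $\C_-$.

Put $g=\xi'/\xi-\zeta'/\zeta$ and $q(z)=\{g(\frac12+\ii z)-g(\frac12-\ii z)\}/(2\ii)$. The function $q$ is real on $\R$, and its poles lie on the imaginary axis. Our normalized transforms are
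\[
 F=\frac2L(f+q),\qquad W^\flat=\frac2L\Bigl(f^\flat+\frac\pi4\Bigr),\qquad
 W=\frac2L\Bigl(f^-+\frac\pi4\Bigr).
\]
For real $x$ other than an ordinate, $\Re f^-(x)=f(x)$ and
\begin{equation}\label{eq:V}
 V(x):=-\Im W(x)=\frac2L\sum_\rho\frac{|\eta|}{(x-\gamma)^2+\eta^2}.
\end{equation}
Finally, let $r(t)=L^{-1}\log(t/2\pi)$.

\begin{lemma}[Values on and above the axis]\label{lem:values}
Almost surely,
\begin{equation}\label{eq:on-axis}
 X_T=F(t_T)=\Re W(t_T)+O(1/T),\qquad \Im A_T=1-r(t_T)+O(1/T).
\end{equation}
In particular, $\Im A_T\ge1/L$. If $z=t+\ii Y$ with $t\in I_T$ and $2L\le Y\le\sqrt T$, then
\begin{equation}\label{eq:above-axis}
 F(z)=-\ii r(t)+O(Y/T),\qquad |f(z)-f^\flat(z)|+|f(z)-f^-(z)|\ll L/Y.
\end{equation}
For $Y=\sqrt T$, both $W(z)$ and $W^\flat(z)$ equal $-\ii r(t)+O(T^{-1/2})$.
\end{lemma}

\begin{proof}
Stirling's formula gives $g(s)=\frac12\log(s/2\pi)+O(1/|s|)$ for large $s$ with $|\arg s|\le7\pi/8$. Hence, for large $z$,
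\begin{equation}\label{eq:q}
 q(z)=\pi/4+O(1/|z|)\qquad(|\arg z|\le\pi/3).
\end{equation}
For real $t$ we have $\ii(\zeta'/\zeta)(\frac12+\ii t)=f(t)+q(t)-\ii\Re g(\frac12+\ii t)$. Since $tL\ge T$ on $I_T$, this proves \eqref{eq:on-axis}. Moreover $1-r(t)\ge(\log2\pi)/L$.

Next, $f(z)=-\ii(\xi'/\xi)(s)$ with $s=\frac12+Y-\ii t$. Here $(\zeta'/\zeta)(s)\ll2^{-Y}\le1/T$ and $\log s=\log t-\ii\pi/2+O(Y/t)$, so
\[
 f(z)=-\frac\pi4-\frac\ii2\log\frac t{2\pi}+O(Y/t).
\]
The two differences in \eqref{eq:above-axis} are $\ll\sum_\rho((t-\gamma)^2+Y^2)^{-1}\ll L/Y$. The remaining assertions follow.
\end{proof}

To use Section~\ref{sec:harmonic}, we replace the law of $t_T$ by $\lambda_Y=\E\,\omega_{t_T+\ii Y}$. Its density is
\[
 k_Y(x)=\frac1{\pi|I_T|}\int_{I_T}\frac{Y\dd t}{(x-t)^2+Y^2}\le\frac1{|I_T|}.
\]

\begin{lemma}[Smoothing the height]\label{lem:smoothing}
For $2L\le Y\le\sqrt T$, one has $k_Y\ge1/(3|I_T|)$ on $I_T$, and
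\[
 \dTV\bigl(\lambda_Y,\Law(t_T)\bigr)+\sum_{\gamma\notin I_T}k_Y(\gamma)\ll\frac{YL^2}T.
\]
\end{lemma}

\begin{proof}
The lower bound holds because $Y=o(|I_T|)$. The total variation distance equals $\lambda_Y(\R\setminus I_T)$. At distance $s$ from $I_T$,
\[
 k_Y\ll\min\Bigl(\frac Y{T(Y+s)},\frac Y{s^2}\Bigr).
\]
Use the first bound for $s\le T$ and the second for $s>T$. Integration gives $O(YL/T)$, and summation over the ordinates by unit intervals gives $O(YL^2/T)$.
\end{proof}

The natural approximation to the law of $X_T$ is the scale mixture $\CC_T=\E\,\omega_{-\ii r(t_T)}$.

\begin{lemma}[The scale mixture]\label{lem:mixture}
One has $\E\,\Im A_T\ll1/L$, and
\[
 \dTV(\CC_T,\CC)=\frac\kappa{\pi L}+O\Bigl(\frac{\log L}{L^2}\Bigr),\qquad
 \dK(\CC_T,\CC)=\frac\kappa{2\pi L}+O\Bigl(\frac{\log L}{L^2}\Bigr).
\]
\end{lemma}

\begin{proof}
The variable $1-r(t_T)=L^{-1}\log(2\pi T/t_T)$ has mean $\kappa/L+O(L^{-2}\log L)$ and second moment $O(L^{-2})$. With \eqref{eq:on-axis}, this gives the first claim. For $1/2\le r\le1$,
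\[
 \frac r{\pi(r^2+x^2)}=\frac1{\pi(1+x^2)}+(1-r)\frac{\mathrm d}{\mathrm dx}\frac x{\pi(1+x^2)}
 +O\Bigl(\frac{(1-r)^2}{1+x^2}\Bigr).
\]
The function $x/(\pi(1+x^2))$ has supremum norm $1/(2\pi)$ and total increase $1/\pi$. Take expectations.
\end{proof}

\section{Total variation bounds and exact rates}\label{sec:rates}

\begin{theorem}[A linear bound in total variation]\label{thm:tv}
Unconditionally,
\begin{equation}\label{eq:tv}
 \dTV\bigl(\Law(X_T),\CC_T\bigr)\le4h_T+O(L^3/T).
\end{equation}
In particular, \eqref{eq:main-tv} holds.
\end{theorem}

\begin{proof}
Let $\Sigma=\{z:0<\arg(z-x_0)<\pi/4\}$, where $x_0$ is a large absolute constant. Let $K$ be the union of $\C_+\setminus\Sigma$ and of the Jensen half-discs of all zeros with $\eta>0$.

By \eqref{eq:q} and Cauchy's estimate, $q'(z)\ll|z|^{-2}$ for large $z$ with $|\arg z|\le\pi/4$. Since $q$ is real on $\R$, we get $|\Im q(z)|\le C\,\Im z/|z|^2$ on $\Sigma$, with $C$ independent of $x_0$. For $z\in\C_+\setminus K$, Lemma~\ref{lem:jensen} gives
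\[
 \Im f(z)\le-\sum_{\eta=0}\frac{\Im z}{|z-\gamma|^2}
 \le-\frac{\Im z}{4|z|^2}\,\#\{\rho:\eta=0,\ |\gamma|\le x_0\}.
\]
By Hardy's theorem there are infinitely many zeros on the critical line, so we may fix $x_0$ such that this count exceeds $4C$. Then $F$ maps $\C_+\setminus K$ into $\C_-$.

Take $Y=2L$ and $z=t+\ii Y$ with $t\in I_T$. Brownian motion from $z$ hits $\C_+\setminus\Sigma$ before $\R$ with probability $\frac4\pi\arg(z-x_0)\ll L^2/T$. Also $\dTV(\omega_w,\omega_{w'})\ll|w-w'|$ when $\Im w,\Im w'\le-1/2$. Proposition~\ref{prop:exceptional}, Lemma~\ref{lem:jensen} and \eqref{eq:above-axis} therefore give
\[
 \dTV\bigl(F_*\omega_z,\omega_{-\ii r(t)}\bigr)
 \le2\sum_{\eta>0}\omega_z([\gamma-\eta,\gamma+\eta])+O(L^2/T).
\]
Averaging over $t\in I_T$ yields
\[
 \dTV(F_*\lambda_Y,\CC_T)\le2\sum_{\eta>0}\lambda_Y([\gamma-\eta,\gamma+\eta])+O(L^2/T).
\]
Since $k_Y\le1/|I_T|$, the zeros with $\gamma\in I_T$ contribute at most $4h_T$. Every other zero contributes $O(k_Y(\gamma))$. Lemma~\ref{lem:smoothing} bounds the sum of these terms, and the cost of replacing $\lambda_Y$ by $\Law(t_T)$, by $O(L^3/T)$. This proves \eqref{eq:tv}, and Lemma~\ref{lem:mixture} gives \eqref{eq:main-tv}.
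\end{proof}

\begin{remark}[The power of $T$]
Under the Riemann hypothesis the distance in \eqref{eq:tv} is $O(L^3/T)$, but it is not $o(1/(TL))$. Indeed, the test set $(0,\infty)$ shows that it is at least $|s(T)|/(2|I_T|)$, where $s(T)=\int_{I_T}\operatorname{sgn}(f+q)$. By the proof above, $f+q$ decreases between consecutive large zeros. It therefore has constant sign on arbitrarily high intervals $[T,T+1/L]$, and for these $|s(T+1/L)-s(T)|\ge(1-o(1))/L$.
\end{remark}

From now on we fix
\[
 Y=\sqrt T,\qquad\lambda=\lambda_Y,\qquad\delta=L^2/\sqrt T.
\]

\begin{theorem}[The rate for the projected ordinates]\label{thm:projected}
Unconditionally, $\dK(\Law(P_T),\CC_T)\ll L^{-5/4}$. In particular, \eqref{eq:main-projected} holds.
\end{theorem}

\begin{proof}
Since $W^\flat$ is real on $\R$, Lemma~\ref{lem:loewner} gives $W^\flat_*\omega_z=\omega_{W^\flat(z)}$. Lemmas~\ref{lem:values} and~\ref{lem:smoothing} then show that $\dTV(\Law W^\flat(t_T),\CC_T)\ll\delta$.

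Write $t=t_T$. As $\Re W^\flat(t+\ii Y)\ll T^{-1/2}$,
\[
 W^\flat(t)-P_T=\frac2L\sum_\rho\phi(t-\gamma)+O(T^{-1/2}),\qquad
 \phi(u)=\frac{\mathbf1_{\{|u|>2\pi L\}}}u-\frac u{u^2+Y^2}.
\]
Put $U=T^{3/4}$ and $\phi_U=\phi\mathbf1_{[-U,U]}$. For $|u|>U$ we have $|\phi(u)|\le Y^2/|u|^3$, so replacing $\phi$ by $\phi_U$ changes the sum by $O(LT^{-1/2})$. The function $\phi_U$ is odd, satisfies $|u\phi_U(u)|\le1$, and has total variation $O(1/L)$.

Write the remaining sum as $\int\phi_U(t-x)\dd N(x)$. By oddness, the smooth part of $N$ contributes
\[
 \frac1\pi\int\phi_U(u)\{\vartheta'(t-u)-\vartheta'(t)\}\dd u\ll U/t\le LT^{-1/4}.
\]
After integration by parts, $S$ contributes $\int S(t-u)\dd\phi_U(u)$ almost surely. By Minkowski's inequality and \eqref{eq:selberg}, this has root mean square $O(L^{-1}\sqrt{\log L})$. Therefore
\[
 \E|W^\flat(t_T)-P_T|^2\ll L^{-4}\log L.
\]
The difference exceeds $L^{-5/4}$ with probability $O(L^{-3/2}\log L)$. Since $\CC_T$ has a uniformly bounded density, the first assertion follows. Lemma~\ref{lem:mixture} gives the second.
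\end{proof}

\section{Reflected zeros and the converse theorem}\label{sec:converse}

Let $N_+$ be the number of zeros with $\gamma\in I_T$ and $\eta>0$, and put
\[
 \nu_T=\frac{4\pi N_+}{L|I_T|}\ll1.
\]
Asymptotically, $\nu_T$ is the proportion of zeros off the critical line.

\begin{proposition}[The law of the reflected transform]\label{prop:reflected}
For admissible $\Phi$, both $\int\Phi(W)\dd\lambda$ and $\E\Phi(W(t_T))$ are equal to
\[
 \int\Phi\dd\CC_T+O(\delta\|\Phi\|_\infty).
\]
Moreover, $\int V\dd\lambda\le\nu_T+O(\delta)$ and $\E V(t_T)\ll1$.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:loewner} gives $\int\Phi(W)\dd\lambda=\E\Phi(W(t_T+\ii Y))$. By Lemma~\ref{lem:values}, this differs from $\E\Phi(-\ii r(t_T))=\int\Phi\dd\CC_T$ by $O(T^{-1/2}\|\Phi\|_\infty)$. Lemma~\ref{lem:smoothing} transfers the result to $t_T$.

By the semigroup property of the Poisson kernel,
\[
 \int V\dd\lambda=\frac{4\pi}L\sum_{\eta>0}k_{Y+\eta}(\gamma).
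\]
Since $k_{Y+\eta}\le\min(1/|I_T|,2k_Y)$, Lemma~\ref{lem:smoothing} bounds this by $\nu_T+O(\delta)$. The same lemma gives $\E V(t_T)\le3\int V\dd\lambda$.
\end{proof}

\begin{remark}[An unconditional Cauchy limit]
Let $Z$ be standard Cauchy and independent of $t_T$. Then $\Phi(W(t_T))$ is the conditional mean of $\Phi(\Re W(t_T)+V(t_T)Z)$. Hence $X_T+V(t_T)Z\Rightarrow\CC$, wherever the zeros may lie.
\end{remark}

For $y\ge1$, we measure the effect of $V$ by the following function on $\R$:
\[
 \ell_y=\log\frac{|W-\ii y|}{|\Re W-\ii y|}
 =\frac12\log\Bigl(1+\frac{2yV+V^2}{(\Re W)^2+y^2}\Bigr).
\]
The triangle inequality gives $\ell_y\le V/y$. Where $|W|\le y$, we have $V\le y$ and $\ell_y\ge\frac12\log(1+V/y)$. Thus
\begin{equation}\label{eq:ell}
 \frac V{4y}\mathbf1_{\{|W|\le y\}}\le\ell_y\le\frac Vy.
\end{equation}
For $y'>y\ge1$, the function $\Phi_{y,y'}(w)=\log|w-\ii y|-\log|w-\ii y'|$ is admissible, has supremum norm $\log(y'/y)$, and is $1$-Lipschitz on $\R$. It satisfies
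\begin{equation}\label{eq:Phi-ell}
 \Phi_{y,y'}(W)-\Phi_{y,y'}(\Re W)=\ell_y-\ell_{y'}.
\end{equation}

\begin{theorem}[A quantitative converse]\label{thm:converse}
If $\delta\le d\le e^{-2}$ and $\dBL(\Law(X_T),\CC_T)\le d$, then
\[
 h_T\ll d\log^6(1/d).
\]
\end{theorem}

\begin{proof}
Put $\Lambda=\log(1/d)$. Let $y\ge1$ and $\Phi=\Phi_{y,y/d}$. By Proposition~\ref{prop:reflected}, the hypothesis and \eqref{eq:on-axis}, both $\E\Phi(W(t_T))$ and $\E\Phi(\Re W(t_T))$ are within $O(\Lambda d)$ of $\int\Phi\dd\CC_T$. Also $\E\ell_{y/d}(t_T)\ll d$, by \eqref{eq:ell}. Hence \eqref{eq:Phi-ell} gives $\E\ell_y(t_T)\ll\Lambda d$, and so
\begin{equation}\label{eq:V-small}
 \int_{I_T}V\mathbf1_{\{|W|\le y\}}\dd x\ll y\Lambda dT.
\end{equation}

We now choose $y$ so that the restriction $|W|\le y$ hides few zeros. Divide $I_T$ into equal cells of length between $1/(2L)$ and $1/L$. Call a cell \emph{bad} if $|W|>y$ on more than half of it, and \emph{good} otherwise. For $x$ in a cell, the density of $\omega_{x+\ii/L}$ is at least $L/(2\pi)$ on that cell. If the cell is bad, then $\omega_{x+\ii/L}\{|W|>y\}\ge1/(8\pi)$, and Lemma~\ref{lem:loewner} gives
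\[
 |W(x+\ii/L)|\ge y/(16\pi).
\]
Take $p=2\lceil\Lambda\rceil$ and $y=16\pi eC_0p^3$, with $C_0$ as in Proposition~\ref{prop:moments}. That proposition and Markov's inequality show that the union $E$ of the bad cells has measure at most $e^{-p}T\le d^2T$.

Split the zeros with $\gamma\in I_T$ and $\eta>0$ into three classes. For those with $\eta>4\Lambda/L$, partial summation in \eqref{eq:selberg} gives $\sum\eta\ll\Lambda dT$.

Next consider the zeros with $\eta\le4\Lambda/L$ and $\gamma\in E$. Let $n(x)$ be the local counting function of Proposition~\ref{prop:moments}. It is at least the number of ordinates in the cell containing $x$. These zeros therefore number at most
\[
 2L\int_En(x)\dd x\le2L|E|^{1/2}\|n\|_2\ll dTL,
\]
and again $\sum\eta\ll\Lambda dT$.

Finally, take a zero with $\eta\le4\Lambda/L$ whose ordinate is in a good cell. Throughout that cell, its term in \eqref{eq:V} is at least $2L\eta/(1+16\Lambda^2)$. The part of the cell where $|W|\le y$ has measure at least $1/(4L)$. The zero thus contributes $\gg\eta/\Lambda^2$ to the left side of \eqref{eq:V-small}. For this class, $\sum\eta\ll y\Lambda^3dT\ll\Lambda^6dT$.
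\end{proof}

\begin{corollary}[Horizontal collapse is necessary and sufficient]\label{cor:equivalence}
The bounds \eqref{eq:two-sided} hold, and the following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $H(T)=o(T)$;
\item $A_T\Rightarrow\CC$;
\item $\Law(X_T)\to\CC$ in total variation.
\end{enumerate}
\end{corollary}

\begin{proof}
Put $\Delta=\dBL(\Law(A_T),\CC)$. Theorem~\ref{thm:tv} and Lemma~\ref{lem:mixture} give
\[
 \Delta\le2\dTV(\Law(X_T),\CC)+\E\,\Im A_T\ll e_T.
\]
The test function $\min(1,|\Im w|)$ shows that $\Delta\ge1/L$. Test functions depending only on $\Re w$ then give
\[
 \dBL(\Law(X_T),\CC_T)\le\Delta+O(1/L)\le C\Delta
\]
for some constant $C\ge1$. If $C\Delta\le e^{-2}$, apply Theorem~\ref{thm:converse} with $d=C\Delta$; otherwise use $e_T\ll1$. In both cases $e_T\ll\Delta\log^6(2+1/\Delta)$. In particular $e_T\ll\Delta^{1/2}$, so $\log(2+1/\Delta)\ll\log(2+1/e_T)$. This proves \eqref{eq:two-sided}. The equivalences follow from \eqref{eq:two-sided}, \eqref{eq:main-tv} and \eqref{eq:h-H}, since $\Im A_T\to0$.
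\end{proof}

\section{An unconditional bound for the displacements}\label{sec:unconditional}

A standard Cauchy variable $Z$ satisfies $\E\log|Z+\ii|=\log2$. We first bound the deficit of $X_T$ in this identity in terms of $\nu_T$ and $h_T$. Levinson's shift to the left of the critical line will then cancel the term in $\nu_T$.

\begin{proposition}[A logarithmic moment]\label{prop:log-moment}
As $T\to\infty$,
\[
 \E\log|X_T+\ii|\ge\log2-\frac{\nu_T}4-\Bigl(\frac{4\pi}3-\sqrt3\Bigr)h_T-o(1).
\]
\end{proposition}

\begin{proof}
Take $\Phi=\Phi_{1,L}$. For real $x$ we have $\log|x+\ii|\ge\log L+\Phi(x)$, and \eqref{eq:Phi-ell} gives $\Phi(\Re W)\ge\Phi(W)-\ell_1$. Also $\int\Phi\dd\CC_T=\E\Phi(-\ii r(t_T))=\log(2/L)+o(1)$. By \eqref{eq:on-axis}, Lemma~\ref{lem:smoothing} and Proposition~\ref{prop:reflected},
\begin{equation}\label{eq:deficit}
 \E\log|X_T+\ii|\ge\log L+\int\Phi(\Re W)\dd\lambda-o(1)
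 \ge\log2-\int\ell_1\dd\lambda-o(1).
\end{equation}

For real $u$, define
\[
 D(u)=\int\log\frac{|W-u|}{|\Re W-u|}\dd\lambda\ge0.
\]
If $\Im w\le0$, then
\[
 \int_\R\log\frac{|w-u|}{|\Re w-u|}\dd u=\pi|\Im w|,\qquad
 \frac1\pi\int_\R\frac{\log|w-u|}{1+u^2}\dd u=\log|w-\ii|.
\]
Tonelli's theorem and Proposition~\ref{prop:reflected} therefore give
\begin{equation}\label{eq:D-integrals}
 \int_\R D(u)\dd u\le\pi\nu_T+o(1),\qquad
 \int\ell_1\dd\lambda=\frac1\pi\int_\R\frac{D(u)}{1+u^2}\dd u.
\end{equation}

We claim that, uniformly in $u$,
\begin{equation}\label{eq:D-sup}
 D(u)\le2\pi h_T+o(1).
\end{equation}
Put $v=Lu/2-\pi/4$ and
\[
 \mathcal B(z)=\prod_{\eta>0}\frac{z-\gamma-\ii\eta}{z-\gamma+\ii\eta},\qquad
 \Theta(z)=\mathcal B(z)\,\frac{f(z)-v}{f^-(z)-v}.
\]
The product converges when $\gamma$ is paired with $-\gamma$. Restrict the product and both sums to $|\gamma|\le R$, for large $R$. The resulting rational function has no pole in $\C_+$: the denominator has negative imaginary part there, and the simple poles of the numerator are cancelled by the product. On $\R$ its modulus is at most one, because $\Re f^-=f$ also holds for the truncated sums. By the maximum principle, its modulus is at most one on $\C_+$. Letting $R\to\infty$ gives $|\Theta|\le1$ on $\C_+$.

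Jensen's inequality for bounded analytic functions now yields
\[
 \int\log\frac{|W-u|}{|\Re W-u|}\dd\omega_z=-\int\log|\Theta|\dd\omega_z\le-\log|\Theta(z)|.
\]
Take $z=t+\ii Y$ with $t\in I_T$. By Lemma~\ref{lem:values}, $|f(z)-f^-(z)|\ll L/Y$ and $|f^-(z)-v|\ge|\Im f^-(z)|\gg L$. Hence
\[
 -\log|\Theta(z)|=-\log|\mathcal B(z)|+O(1/Y)
 \le\sum_{\eta>0}\frac{2Y\eta}{(t-\gamma)^2+(Y-\eta)^2}+O(1/Y).
\]
The average of the last sum over $t\in I_T$ is $(2\pi+O(1/Y))\sum_{\eta>0}\eta\,k_Y(\gamma)$. By Lemma~\ref{lem:smoothing}, this is at most $2\pi h_T+o(1)$, which proves \eqref{eq:D-sup}.

Since $1/(1+u^2)\le1/4$ for $|u|\ge\sqrt3$, we deduce from \eqref{eq:D-integrals} and \eqref{eq:D-sup} that
\[
 \int\ell_1\dd\lambda\le\frac{\nu_T}4+2h_T\int_{-\sqrt3}^{\sqrt3}\Bigl(\frac1{1+u^2}-\frac14\Bigr)\dd u+o(1).
\]
The integral equals $2\pi/3-\sqrt3/2$. Insert this in \eqref{eq:deficit}.
\end{proof}

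The arithmetic input is the following case of Conrey's theorem \cite[Theorem~2]{Conrey}, in which his parameters are $Q(x)=1-x$ and $R=1/2$. Fix $0<\theta<4/7$ and a real polynomial $\Pi$ with $\Pi(0)=0$ and $\Pi(1)=1$. Put
\[
 \sigma_0=\frac12-\frac1{2L},\qquad G=\zeta+\frac{\zeta'}L,\qquad
 M(s)=\sum_{n\le T^\theta}\frac{\mu(n)}{n^{s+1/(2L)}}\,\Pi\Bigl(1-\frac{\log n}{\theta L}\Bigr).
\]
Then, with $w(v)=e^{v/2}(1-v)$,
\begin{equation}\label{eq:conrey}
 \frac1T\int_2^T|GM(\sigma_0+\ii t)|^2\dd t\longrightarrow
 c(\theta)=1+\frac1\theta\int_0^1\!\!\int_0^1\bigl(w(v)\Pi'(u)+\theta w'(v)\Pi(u)\bigr)^2\dd u\dd v.
\end{equation}

\begin{theorem}[The sum of the displacements]\label{thm:unconditional}
Unconditionally, $\limsup h_T<1/20$. Consequently, for all large $T$,
\[
 \sum_{0<\gamma\le T,\ \eta>0}\eta<\frac T{20},\qquad
 \dTV\bigl(\Law(X_T),\CC\bigr)<\frac15.
\]
\end{theorem}

\begin{proof}
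Let $\Psi$ be one of $\zeta$, $G$ and $M$. For $\Re s\ge4$, it is a Dirichlet series with first coefficient one and $|\Psi-1|\le1/2$. It is $O(T^{O(1)})$ in each fixed vertical strip, for $2\le\Im s\le2T$. Hence its argument varies by $O(L)$ along zero-free horizontal segments in $\Re s\ge1/4$ at the heights considered here. For $\sigma\in\{\sigma_0,1/2\}$, Littlewood's lemma gives
\begin{equation}\label{eq:littlewood}
 \int_{I_T}\log|\Psi(\sigma+\ii t)|\dd t
 =2\pi\sum_{\Psi(s)=0,\ \Im s\in I_T}(\Re s-\sigma)_++O(L);
\end{equation}
see \cite[Sections~9.4 and~9.9]{Titchmarsh}. In particular,
\begin{equation}\label{eq:log-means}
 \E\log|\zeta(\tfrac12+\ii t_T)|=2\pi h_T+o(1),\qquad
 \E\log|M(\sigma_0+\ii t_T)|\ge-o(1).
\end{equation}

At $\frac12+\ii t_T$ we have $G/\zeta=(A_T+\ii)/(2\ii)$. Since $\Im A_T>0$,
\begin{equation}\label{eq:G-zeta}
 \Re(G/\zeta)\ge\tfrac12,\qquad|G/\zeta|\ge\tfrac12|X_T+\ii|.
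\end{equation}
We count the zeros of $G$ by the argument of Levinson and Montgomery \cite{LM}. Apply the argument principle to $G/\zeta$ on the rectangle $\frac12\le\Re s\le4$, $\Im s\in I_T$, moving the horizontal sides slightly if they meet a zero. Exclude the critical zeros of $\zeta$ by small semicircles to their right. At such a zero $\rho$, of multiplicity $m$, the polar part $m/(L(s-\rho))$ of $G/\zeta$ is purely imaginary on the line and has positive real part to its right. By \eqref{eq:G-zeta}, the regular part has real part at least $1/2$ at $\rho$. Thus $\Re(G/\zeta)>0$ on the whole indented side, and the total change of argument is $O(L)$. It follows that $G$ has $N_++O(L)$ zeros with $\Re s>1/2$ and $\Im s\in I_T$.

When $\sigma$ moves from $1/2$ to $\sigma_0$, each of these zeros adds $1/(2L)$ to the sum in \eqref{eq:littlewood}, and no term decreases. Together with \eqref{eq:log-means}, \eqref{eq:G-zeta} and Proposition~\ref{prop:log-moment}, this gives
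\begin{align*}
 \E\log|GM(\sigma_0+\ii t_T)|
 &\ge\E\log|G(\tfrac12+\ii t_T)|+\frac{\nu_T}4-o(1)\\
 &\ge2\pi h_T+\E\log|X_T+\ii|-\log2+\frac{\nu_T}4-o(1)\\
 &\ge\Bigl(\frac{2\pi}3+\sqrt3\Bigr)h_T-o(1).
\end{align*}
By concavity of the logarithm and \eqref{eq:conrey}, the left side is at most $\frac12\log c(\theta)+o(1)$.

Choose $\Pi(u)=(7u+u^3)/8$. The integrals over $[0,1]$ are
\[
 \int w^2=2e-5,\quad\int w'^2=\frac{2e-1}4,\quad
 \int\Pi'^2=\frac{81}{80},\quad\int\Pi^2=\frac{253}{840},
\]
and $\int ww'=-\int\Pi\Pi'=-1/2$. Hence
\[
 c(\theta)=\frac12+\frac{81(2e-5)}{80\,\theta}+\frac{253(2e-1)\theta}{3360}.
\]
As $\theta\uparrow4/7$, this tends to $1.4644\ldots<1.465$. Therefore
\[
 \limsup_{T\to\infty}h_T\le\frac{\log1.465}{4\pi/3+2\sqrt3}<\frac{0.382}{7.65}<\frac1{20}.
\]
The two consequences follow from \eqref{eq:h-H} and \eqref{eq:main-tv}.
\end{proof}

\begin{remark}[Scope of the results]
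The uniform laws on $I_T$ and on $[0,T]$ are at total variation distance $1/L$. The equivalences of Corollary~\ref{cor:equivalence} and the bound $1/5$ therefore also hold for a height uniform on $[0,T]$. We do not claim that the constant $1/20$, or the exponent $6$ in \eqref{eq:two-sided}, is the limit of the method.
\end{remark}

\appendix
\section{Moments of the reflected transform}\label{app:moments}

This appendix supplies the bound used in Theorem~\ref{thm:converse}. We rely on the following consequence of Tsang's moment formula \cite[Theorem~4]{Tsang}, which refines work of Selberg and Fujii and is unconditional. There are absolute constants $C$ and $X_0$ such that
\begin{equation}\label{eq:tsang}
 \int_X^{2X}|S(x+u)-S(x)|^{2k}\dd x\le X(Ck)^{2k}
\end{equation}
for all integers $k\ge1$, all $X\ge X_0$ and $0<u\le4/\log X$. Norms below are taken in $L^p(\R)$.

\begin{proposition}\label{prop:moments}
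Let $n(x)=\#\{\rho:|\gamma|\le2T,\ |\gamma-x|\le1/L\}$. There is an absolute constant $C_0\ge1$ such that, for every even integer $p\ge2$,
\[
 \|n\|_p\le C_0\,p\,T^{1/p},\qquad
 \int_{I_T}|W(x+\ii/L)|^p\dd x\le(C_0p^3)^p\,T.
\]
\end{proposition}

\begin{proof}
The function $n$ is even, is $O(1)$ for $|x|\le X_0+1$, and vanishes for $|x|>2T+1$. For almost every other $x>0$,
\[
 n(x)\le|S(x+1/L)-S(x-1/L)|+O(1).
\]
Summing \eqref{eq:tsang} over dyadic intervals proves the first bound.

Put $a_\rho=|\eta|+1/L$ and
\[
 \mathcal R(x)=\sum_{|\gamma|\le2T}\frac1{x-\gamma+\ii a_\rho}.
\]
For $x\in I_T$, the omitted zeros, taken in pairs $\pm\gamma$, contribute $\ll\sum_{\gamma>2T}T/\gamma^2\ll L$ to $f^-(x+\ii/L)$. Hence $W(x+\ii/L)=2\mathcal R(x)/L+O(1)$. The rational function $\mathcal R$ belongs to the Hardy space $H^p(\C_+)$. The Hilbert transform has norm $O(p)$ on $L^p$ for $p\ge2$, so $\|\mathcal R\|_p\ll p\|\Im\mathcal R\|_p$.

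We estimate the last norm by duality. Let $\psi\ge0$ satisfy $\|\psi\|_{p/(p-1)}=1$. Its Hardy--Littlewood maximal function $\psi^*$ satisfies $\|\psi^*\|_{p/(p-1)}\ll p$; see \cite[Chapters~I and~II]{Stein} for both operator bounds. Whenever $|x-\gamma|\le1/L\le a_\rho$,
\[
 \int_\R\frac{a_\rho\,\psi(u)}{(u-\gamma)^2+a_\rho^2}\dd u\ll\psi^*(x).
\]
Average over these $x$ and sum over the zeros. By H\"older's inequality,
\[
 \int_\R|\Im\mathcal R|\,\psi\ll L\int_\R n\,\psi^*\ll Lp\,\|n\|_p.
\]
Thus $\|\mathcal R\|_p\ll Lp^3T^{1/p}$, which proves the second bound.
\end{proof}

\end{document}
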